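\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{An explicit Wermer type set and\\ the extension of CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
Harz, Shcherbina and Tomassini found, for every $n\ge2$, an unbounded closed pseudoconcave complete pluripolar set $\E\subset\C^n$ without analytic structure, and an unbounded strictly pseudoconvex domain $\Omega\supset\E$ whose boundary has envelope of holomorphy $\overline\Omega\setminus\E$. We give a short proof of both results. The set is defined by a quadratic recursion with explicit constants, and $CR$ functions are extended by one-variable Cauchy integrals.\par}

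\section{Introduction}
{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{Mathematics Subject Classification.} Primary 32D10, 32V10, 32T15; Secondary 32E20, 32V25.}%
\footnotetext{\textit{Key words and phrases.} Wermer type sets, $CR$ functions, envelopes of holomorphy.}}

This note concerns holomorphic extension from the boundary of an unbounded domain $\Omega\subset\C^n$, $n\ge2$. For a bounded domain with smooth connected boundary, the Hartogs--Bochner theorem extends every $CR$ function to the whole domain. In the unbounded case a complex hypersurface inside $\Omega$ is an obstruction, as the simplest instance of an example from [HST] shows.

\medskip
\noindent\textbf{Example.} The domain $\{\zeta\in\C^n:\log\abs{\zeta_n}+\norm{\zeta}^2<0\}$ is strictly pseudoconvex and contains the hyperplane $\{\zeta_n=0\}$. The $CR$ function $1/\zeta_n$ on its boundary extends only to the complement of this hyperplane.
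\medskip

Let $E(\partial\Omega)$ denote the envelope of holomorphy of $\partial\Omega$ with respect to continuous $CR$ functions. For strictly pseudoconvex $\Omega$ and a closed pluripolar set $\E\subset\Omega$, the assertion that $E(\partial\Omega)$ is one-sheeted and equal to $\overline\Omega\setminus\E$ has two parts:
\begin{enumerate}
\item[(a)] every continuous $CR$ function on $\partial\Omega$ has a continuous extension to $\overline\Omega\setminus\E$ which is holomorphic in $\Omega\setminus\E$;
\item[(b)] no boundary point of $\Omega\setminus\E$ has a neighbourhood to which all these extensions continue holomorphically.
\end{enumerate}
The example suggests that such a set $\E$, if nonempty, might have to contain an analytic variety. Harz, Shcherbina and Tomassini [HST] disproved this by the following two theorems, of which we give a simpler proof.

\begin{theorem}\label{thm1}
Let $n\ge2$. There are an unbounded closed set $\E\subset\C^n$, containing no analytic variety of positive dimension, and a plurisubharmonic function $\varphi\colon\C^n\to[-\infty,+\infty)$ with the following properties:
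\begin{enumerate}
\item[(1)] $\E=\{\varphi=-\infty\}$;
\item[(2)] $\varphi$ is pluriharmonic outside $\E$;
\item[(3)] $\C^n\setminus\E$ is a pseudoconvex domain;
\item[(4)] for every ball $B=B^n(0,R)$, the polynomial hull of $\E\cap\partial B$ is $\E\cap\overline B$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge2$. The set $\E$ of Theorem~\ref{thm1} can be chosen so that, for some unbounded strictly pseudoconvex domain $\Omega\subset\C^n$ with smooth boundary and some smooth $CR$ function $f$ on $\partial\Omega$, the following hold:
\begin{enumerate}
\item[(1)] $\E\subset\Omega$;
\item[(2)] $f$ has a single-valued holomorphic extension to $\Omega\setminus\E$, which continues to no point of $\E$;
\item[(3)] $E(\partial\Omega)$ is one-sheeted and equals $\overline\Omega\setminus\E$.
\end{enumerate}
\end{theorem}

In [HST] the set $\E$ is a limit of graphs of sums of square roots. One inductive choice of the coefficients, based on slope estimates in cones, excludes analytic discs, and a second one produces $\varphi$. The envelope is then found by combining a description of envelopes in $\C^2$, the Kontinuit\"atssatz, Hartogs' theorem on Stein hypersurfaces and separate analyticity.

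We use a different set, given by polynomials $P_k=P_{k-1}^2-\varepsilon_k\ell_k$, where the $\ell_k$ are affine. Destroying analytic structure by repeated square roots is an idea of Cole [C] and Wermer [W], and Levenberg [Le] showed that Wermer's set can be made complete pluripolar. The closest construction to ours is that of Duval and Sibony [DS], as developed by Dujardin [D, Section~1] in the bidisc. There one finds this recursion, and also the argument that a function with a simple zero cannot be approximated by squares. For higher dimensions, Izzo and Levenberg [IL] suggested that a statement like Theorem~\ref{thm1} should have a simpler proof when $n$ is even.

Our simplification of Theorem~\ref{thm1} comes from passing to the limit in $\abs{P_k}^{1/2^k}$, rather than in its logarithm or its zero set. A single triangle inequality then gives convergence on all of $\C^n$, with an error bound that also excludes discs. Since the $\ell_k$ approximate affine functions in all directions, the dimension plays no role.

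For Theorem~\ref{thm2} we keep the form $\{\varphi+\norm{\zeta}^2<C\}$ of the domain from [HST]. To prove (a) we follow Ehrenpreis' proof of Hartogs' theorem [H, Section~2.3], but multiply by $P_k$ before taking the Cauchy transform and divide by $P_k$ afterwards. This device goes back to Carleman (see [A]), and it is related to the Jacobi--Hartogs expansions of Sadullaev and Chirka [SC]. General extension theorems for parts of boundaries and for unbounded domains can be found in [Lu] and [BDP]; we do not use them.

Apart from elementary facts, only two classical results are quoted: Lewy's local extension theorem and the solution of the Levi problem. Both are also used in [HST]. Here they enter only in part (3) of Theorem~\ref{thm2}.

\section{Construction of the set $\E$}

Write $\zeta=(z,w)\in\C^{n-1}\times\C$ and $L_z:=\{z\}\times\C$. By an analytic disc we mean a nonconstant holomorphic map defined on the unit disc $\D$. Let $\mathcal L$ be the set of affine functions $\ell(\zeta)=c_0+\sum_{j=1}^n c_j\zeta_j$ with $\abs{c_0}\le1$ and $\sum_{j=1}^n\abs{c_j}^2\le1$, so that $\abs{\ell(\zeta)}\le1+\norm{\zeta}$. Let $\ell_1,\ell_2,\dots$ enumerate the elements of $\mathcal L$ with coefficients in $\mathbb Q+i\mathbb Q$. Every $\ell\in\mathcal L$ is the limit of a subsequence of $\{\ell_k\}$. Define
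\[
\varepsilon_k:=3^{-k2^k},\qquad P_0:=w,\qquad P_k:=P_{k-1}^2-\varepsilon_k\ell_k,\qquad v_k:=\abs{P_k}^{1/2^k}.
\]

\begin{lemma}\label{lem:conv}
The functions $v_k$ converge locally uniformly on $\C^n$ to a continuous function $v\ge0$, and
\begin{equation}\label{eq:main}
\abs{v(\zeta)-v_k(\zeta)}\le\tfrac12\,3^{-k}\,(1+\norm{\zeta})^{1/2^{k+1}}\qquad\text{for all } k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $a,b\in\C$ and $0<\theta\le1$ one has $\big|\abs{a}^\theta-\abs{b}^\theta\big|\le\abs{a-b}^\theta$. With $a=P_j$, $b=P_{j-1}^2$ and $\theta=1/2^j$ this gives
\[
\abs{v_j-v_{j-1}}\le\abs{\varepsilon_j\ell_j}^{1/2^j}\le3^{-j}(1+\norm{\zeta})^{1/2^j}.
\]
Now sum over $j>k$.
\end{proof}

We put
\[
\varphi:=\log v,\qquad \E:=\{v=0\}.
\]
The case $k=0$ of \eqref{eq:main} gives $v(z,w)\ge\abs{w}-\frac12\sqrt{1+\norm{z}+\abs{w}}$. Therefore
\begin{equation}\label{eq:proper}
\{\norm{z}\le R,\ v\le b\}\quad\text{is compact for all } R,b\ge0.
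\end{equation}

\begin{lemma}\label{lem:psh}
The function $\varphi$ is plurisubharmonic on $\C^n$ and pluriharmonic outside $\E$. The set $\E$ is closed and meets every line $L_z$.
\end{lemma}

\begin{proof}
The map $\varphi\colon\C^n\to[-\infty,+\infty)$ is continuous, so $\E$ is closed. In a neighbourhood of a point where $v>0$, the $P_k$ have no zeros for large $k$, and $\varphi$ is the uniform limit of the pluriharmonic functions $2^{-k}\log\abs{P_k}$. At points of $\E$ the sub-mean value inequality is trivial. This proves the first assertion. If $L_z$ missed $\E$, then $\varphi(z,\cdot)$ would be harmonic on $\C$. By \eqref{eq:proper} it tends to $+\infty$ at infinity, contrary to the minimum principle.
\end{proof}

\begin{lemma}\label{lem:disc}
The set $\E$ contains no analytic disc.
\end{lemma}

\begin{proof}
On $\E$ we have $v=0$. Raising \eqref{eq:main} to the power $2^k$ and dividing by $\varepsilon_k$, we get
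\begin{equation}\label{eq:square}
\big|\varepsilon_k^{-1}P_{k-1}^2-\ell_k\big|=\varepsilon_k^{-1}\abs{P_k}\le2^{-2^k}\sqrt{1+\norm{\zeta}}\qquad\text{on }\E.
\end{equation}
Suppose that $\gamma\colon\D\to\E$ is an analytic disc. Passing to a subdisc, we may assume that $\gamma$ is bounded and that $\gamma_j'(0)\ne0$ for some $j$. Let $\ell\in\mathcal L$ be a small nonzero multiple of $\zeta_j-\gamma_j(0)$, so that $\ell\circ\gamma$ has a simple zero at $0$. Along a subsequence with $\ell_k\to\ell$, estimate \eqref{eq:square} shows that the squares of the holomorphic functions $\varepsilon_k^{-1/2}P_{k-1}\circ\gamma$ converge uniformly to $\ell\circ\gamma$. All zeros of a square have even order, so this contradicts Hurwitz's theorem.
\end{proof}

\section{The $\dbar$-equation outside $\E$}

We first record a maximum principle on the level sets of $\varphi$. This is the point at which the assumption $n\ge2$ is essential.

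\begin{lemma}\label{lem:max}
Let $D\subset\C^n$ be open, let $p\in D\setminus\E$, and suppose that $X:=\overline D\cap\{\varphi=\varphi(p)\}$ is compact. Let $h$ be continuous on $X$ and holomorphic near $X\cap D$. Then there is a point $q\in X\cap\partial D$ with $\abs{h(q)}\ge\abs{h(p)}$.
\end{lemma}

\begin{proof}
Among the points where $\abs{h}$ attains its maximum over $X$, choose a point $q$ of largest norm. Suppose that $q\in D$. Near $q$ we have $\varphi=\operatorname{Re}g$ with $g$ holomorphic. The analytic set $\{g=g(q)\}$ has dimension at least $n-1\ge1$ at $q$. Hence there is an analytic disc $\gamma\colon\D\to X\cap D$ with $\gamma(0)=q$. By the maximum principle $h\circ\gamma$ is constant. By the choice of $q$, the function $\norm{\gamma}$ then has a maximum at $0$, which is impossible for nonconstant $\gamma$.
\end{proof}

From now on let $\rho:=\varphi+\norm{\zeta}^2$.

\begin{lemma}\label{lem:dbar}
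Let $C\in\R$, and let $\alpha$ be a smooth $\dbar$-closed $(0,1)$-form on $\C^n$ supported in $\{\rho\le C\}$. Then there is $u\in C^\infty(\C^n\setminus\E)$ such that $\dbar u=\alpha$ on $\C^n\setminus\E$ and $u=0$ on $\{\rho>C\}$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum_j\alpha_j\,d\bar\zeta_j$ and $S:=\operatorname{supp}\alpha$. Then
\begin{equation}\label{eq:decay}
v\le e^{C-\norm{z}^2}\qquad\text{on } S.
\end{equation}
By \eqref{eq:proper}, the set $S_Z:=S\cap(Z\times\C)$ is compact for every compact $Z\subset\C^{n-1}$. We can therefore define smooth functions on $\C^n$ by
\[
T_k(z,w):=\frac1\pi\int_\C\frac{(P_k\alpha_n)(z,w-\tau)}{\tau}\,dA(\tau),
\]
where $dA$ is area measure. Since $\partial(P_k\alpha_n)/\partial\bar\zeta_j=\partial(P_k\alpha_j)/\partial\bar w$, differentiation under the integral and the Cauchy--Pompeiu formula give $\dbar T_k=P_k\alpha$. Thus
\[
u_k:=T_k/P_k\qquad\text{satisfies}\qquad\dbar u_k=\alpha\quad\text{on }\{P_k\ne0\}.
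\]

\noindent\textsc{Step 1}: \emph{Let $Y\subset\C^n$ be compact, with projection $Z\subset\C^{n-1}$. If for some $t>0$ we have $v<t$ on $S_Z$ and $v>2t$ on $Y$, then $u_k\to0$ uniformly on $Y$.}

For large $k$ the same inequalities hold with $v_k$ in place of $v$, by Lemma~\ref{lem:conv}. So $\abs{P_k}<t^{2^k}$ on $S_Z$ and $\abs{P_k}>(2t)^{2^k}$ on $Y$. As $1/\tau$ is locally integrable, it follows that $\abs{u_k}\le M\,2^{-2^k}$ on $Y$, with $M$ independent of $k$.

\smallskip
\noindent\textsc{Step 2}: \emph{The $u_k$ converge locally uniformly on $\C^n\setminus\E$ to a solution $u$ of $\dbar u=\alpha$.}

Let $K\subset\C^n\setminus\E$ be compact, and choose $t,b>0$ with $3t\le v\le b$ on $K$. Take $R$ so large that $K\subset D:=\{\norm{z}<R\}$ and $e^{C-R^2}<t$. The set $X:=\overline D\cap\{3t\le v\le b\}$ is compact by \eqref{eq:proper}. In view of \eqref{eq:decay}, Step~1 applies to $Y:=X\cap\partial D$. For large $j$ and $k$ the polynomials $P_j,P_k$ have no zeros on $X$, so $u_j-u_k$ is holomorphic near $X$. Applying Lemma~\ref{lem:max} at each $p\in K$, we get
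\[
\max_K\abs{u_j-u_k}\le\max_Y\abs{u_j-u_k}\longrightarrow0\qquad\text{as } j,k\to\infty.
\]
Hence the limit $u$ exists. For large $k$ the function $u-u_k=\lim_j(u_j-u_k)$ is holomorphic in the interior of $K$. So $u$ is smooth and $\dbar u=\alpha$.

\smallskip
\noindent\textsc{Step 3}: \emph{$u=0$ on $\{\rho>C\}$.}

Fix $z$. The function $v$ is bounded on $S\cap L_z$ and tends to $+\infty$ at infinity on $L_z$. Step~1, applied to single points, gives $u(z,w)=0$ for all large $\abs{w}$. On the open subset $\{\rho>C\}\cap L_z$ of $L_z$ the function $u(z,\cdot)$ is holomorphic. Every component of this set is unbounded, by the maximum principle for the subharmonic function $\rho(z,\cdot)$. The identity theorem completes the proof.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[\textbf{Proof of Theorem 1}]
By Lemmas~\ref{lem:psh} and~\ref{lem:disc}, the set $\E$ is closed and unbounded, it contains no analytic variety of positive dimension, and (1) and (2) hold. The complement of a closed pluripolar set is connected, and $\max(-\varphi,\norm{\zeta}^2)$ is a plurisubharmonic exhaustion function of $\C^n\setminus\E$. This gives (3).

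For (4), let $K:=\E\cap\partial B$. Its polynomial hull $\widehat K$ lies in $\overline B$. If $p\notin\E$, then $v_k(p)\to v(p)>0$, whereas $v_k\to0$ uniformly on $K$. So $\abs{P_k(p)}>\max_K\abs{P_k}$ for large $k$, and $p\notin\widehat K$.

Conversely, let $p\in\E\cap B$ and let $h$ be a polynomial. By Lemma~\ref{lem:disc} the set $\E$ has no interior points, so there are $p_j\in B\setminus\E$ tending to $p$. Lemma~\ref{lem:max} provides $q_j\in\partial B$ with $v(q_j)=v(p_j)$ and $\abs{h(q_j)}\ge\abs{h(p_j)}$. Any limit point $q$ of $\{q_j\}$ lies in $K$ and satisfies $\abs{h(q)}\ge\abs{h(p)}$. Hence $p\in\widehat K$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 2}]
Let $\Delta\subset L_0$ be a closed disc containing the compact set $\E\cap L_0$. By Sard's theorem, the smooth strictly plurisubharmonic function $\rho|_{\C^n\setminus\E}$ has a regular value $C>\max_\Delta\rho$. Let $\Omega$ be the component of $\{\rho<C\}$ which contains $\Delta$. It is a strictly pseudoconvex domain with smooth boundary $\partial\Omega\subset\{\rho=C\}$.

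\smallskip
\noindent\textsc{Step 1}: \emph{$\E\subset\Omega$. In particular, $\Omega$ is unbounded.}

Let $G$ be a component of $\{\rho<C\}$ which meets $\E$, and let $Z\subset\C^{n-1}$ be the projection of $\E\cap G$. The set $\E\cap G$ is closed because $\partial G$ misses $\E$. So $Z$ is closed, by \eqref{eq:proper}.

To see that $Z$ is open, let $(z_0,w_0)\in\E\cap G$. By \eqref{eq:proper}, the part of $\overline G$ over the ball $\{\norm{z-z_0}\le1\}$ is compact. Hence $\varphi=C-\norm{\zeta}^2$ has a lower bound $m\in\R$ on the part of $\partial G$ over this ball. For $z$ near $z_0$ we have $(z,w_0)\in G$ and $\varphi(z,w_0)<m$. By the minimum principle, $\varphi$ is not harmonic on the bounded set $G\cap L_z$, which means that $z\in Z$.

Thus $Z=\C^{n-1}$. So $G$ meets $\E\cap L_0\subset\Delta$, and $G=\Omega$. This proves (1).

\smallskip
\noindent\textsc{Step 2}: \emph{The function $f$.}

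Since $\varphi$ is pluriharmonic outside $\E$, the function $F:=\partial\varphi/\partial w$ is holomorphic on $\C^n\setminus\E$. So
\[
f:=\frac{\partial\varphi}{\partial w}\Big|_{\partial\Omega}
\]
is a smooth $CR$ function which extends to $\Omega\setminus\E$. The extension is unique, by Lemma~\ref{lem:max} with $D=\Omega$; the lemma applies because $\norm{\zeta}^2\le C-\varphi$ on $\overline\Omega$.

We claim that $F$ is unbounded near every point $p=(z,w)\in\E$. By Lemma~\ref{lem:disc} there are points $q\in L_z\setminus\E$ arbitrarily close to $p$. Follow the segment from $q$ to $p$ up to its first point in $\E$. Along this path of finite length $\varphi$ tends to $-\infty$. So the gradient of $\varphi(z,\cdot)$, whose length is $2\abs{F}$, is unbounded on it. This proves (2).

\smallskip
\noindent\textsc{Step 3}: \emph{Condition \textup{(a)} holds.}

Let $g$ be a continuous $CR$ function on $\partial\Omega$. As $\partial\Omega$ is strictly pseudoconvex, Lewy's theorem (see [B], [MP]) gives an open neighbourhood $N$ of $\partial\Omega$ and an extension of $g$ which is continuous on $\overline\Omega\cap N$ and holomorphic on $\Omega\cap N$. (The theorem is local, and the local extensions fit together in a collar by boundary uniqueness.) Multiply this extension by a smooth function which is supported in $N$ and equals $1$ near $\partial\Omega$. We obtain a continuous function $\tilde g$ on $\overline\Omega$ which equals $g$ on $\partial\Omega$, is smooth in $\Omega$, and is holomorphic at all points of $\Omega$ in a neighbourhood of $\partial\Omega$.

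The form $\alpha:=\dbar\tilde g$, extended by zero outside $\Omega$, satisfies the hypotheses of Lemma~\ref{lem:dbar}. Let $u$ be the function given by that lemma. Since $d\rho\ne0$ on $\partial\Omega$, every point of $\partial\Omega$ is a limit of points of $\{\rho>C\}$, and so $u=0$ on $\partial\Omega$. Hence $\tilde g-u$ is continuous on $\overline\Omega\setminus\E$, holomorphic in $\Omega\setminus\E$, and equal to $g$ on $\partial\Omega$.

\smallskip
\noindent\textsc{Step 4}: \emph{Condition \textup{(b)} holds.}

Points of $\E$ were treated in Step~2. Let $U$ be a ball centred at a point of $\partial\Omega$. Then $\rho$ takes values greater than $C$ in $U$. So for $t>C$ close to $C$, the component $\Omega_t$ of $\{\rho<t\}$ containing $\overline\Omega$ does not contain $U$. The domain $\Omega_t$ is pseudoconvex. By the solution of the Levi problem [H, Theorems 4.2.8 and 2.5.5], it is the domain of existence of a holomorphic function $h$. Then $h|_{\partial\Omega}$ is a $CR$ function whose extension does not continue to $U$.

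Steps 3 and 4 together prove (3).
\end{proof}

\begin{thebibliography}{BDP}

\bibitem[A]{A} L. Aizenberg, \emph{Carleman's Formulas in Complex Analysis}, Kluwer, Dordrecht, 1993.

\bibitem[B]{B} A. Boggess, \emph{CR Manifolds and the Tangential Cauchy--Riemann Complex}, CRC Press, Boca Raton, 1991.

\bibitem[BDP]{BDP} A. Boggess, R. Dwilewicz and E. Porten, \emph{On the Hartogs extension theorem for unbounded domains in $\C^n$}, arXiv:1709.03425.

\bibitem[C]{C} B. J. Cole, \emph{One-point parts and the peak point conjecture}, Ph.D. thesis, Yale University, 1968.

\bibitem[D]{D} R. Dujardin, \emph{Wermer examples and currents}, Geom. Funct. Anal. \textbf{20} (2010), 398--415; arXiv:0904.4179.

\bibitem[DS]{DS} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem[H]{H} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

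\bibitem[HST]{HST} T. Harz, N. Shcherbina and G. Tomassini, \emph{Wermer type sets and extension of CR functions}, Indiana Univ. Math. J. \textbf{61} (2012), 431--459; arXiv:1006.1059.

\bibitem[IL]{IL} A. J. Izzo and N. Levenberg, \emph{A Cantor set whose polynomial hull contains no analytic discs}, arXiv:1801.03205.

\bibitem[Le]{Le} N. Levenberg, \emph{On an example of Wermer}, Ark. Mat. \textbf{26} (1988), 155--163.

\bibitem[Lu]{Lu} G. Lupacciolu, \emph{A theorem on holomorphic extension of CR-functions}, Pacific J. Math. \textbf{124} (1986), 177--191.

\bibitem[MP]{MP} J. Merker and E. Porten, \emph{Holomorphic extension of CR functions, envelopes of holomorphy and removable singularities}, arXiv:math/0701531.

\bibitem[SC]{SC} A. S. Sadullaev and E. M. Chirka, \emph{On continuation of functions with polar singularities}, Math. USSR-Sb. \textbf{60} (1988), 377--384.

\bibitem[W]{W} J. Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. \textbf{20} (1982), 129--135.

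\end{thebibliography}

\end{document}
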